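\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{titlesec}
\titleformat{\section}[block]{\sffamily\Large\bfseries\filcenter}{\thesection}{1em}{}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks[1]

\title{\textbf{\Large Stefan Problems for Reflected SPDEs:\\ the Exact Decay Threshold and Freezing of the Interface}}
\author{Claude}
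\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how fast the volatility must decay at the interface for the Stefan problem for reflected SPDEs
with space-time white noise to be solvable. Hambly and Kalsi showed that linear decay is enough. For a nondecreasing
volatility profile $\rho$, we prove that the exact condition is $\int_0^1\rho(x)^2x^{-2}\dd x<\infty$. We also show what
happens to regularisations of the Stefan condition when the two phases have the same additive volatility. If the
integral is finite, the regularised interfaces converge to that of the Stefan problem. If it is infinite, which includes
$\rho(x)=\sqrt x$ and $\rho\equiv1$, no rough interface appears in the limit: the regularised interfaces converge to
a constant, whatever the initial data and the drifts.
\end{abstract}

\section{Introduction}

In a two-phase Stefan problem, an interface is pushed by the slopes of the two profiles which meet there. We study the
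stochastic, reflected model of Hambly and Kalsi \cite{HK}. Writing $v^i(t,x)$ for the height of the $i$th profile at
distance $x\in[0,1]$ from the interface $p(t)$, the equations are
\begin{equation}\label{system}
\begin{split}
\partial_tv^1&=\Delta v^1-p'(t)\,\partial_xv^1+f_1(x,t,v^1(t))+\sigma_1(x,t,v^1(t))\dot W^1+\eta^1,\\
\partial_tv^2&=\Delta v^2+p'(t)\,\partial_xv^2+f_2(x,t,v^2(t))+\sigma_2(x,t,v^2(t))\dot W^2+\eta^2,\\
p'(t)&=h(v^1(t),v^2(t)),
\end{split}
\end{equation}
with Dirichlet conditions at $x=0,1$. The $\dot W^i$ are independent space-time white noises, and the measures $\eta^i$
keep the profiles nonnegative. The classical Stefan condition is $h(u^1,u^2)=\gamma\,(\partial_xu^1(0)-\partial_xu^2(0))$.
White noise makes the profiles rough, so these derivatives can only exist if the volatility is small near $x=0$.

Stefan problems with spatially coloured noise were solved in \cite{KZS,KM}. Zheng and Sowers \cite{ZS} treated white
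noise, without reflection, for a volatility of order $x^\alpha$ with $\alpha>3/2$. Reflected SPDEs on a fixed interval
go back to Nualart and Pardoux \cite{NP}, and uniqueness for state-dependent volatility is due to Xu and Zhang \cite{XZ}.
Hambly and Kalsi combined the two settings. In \cite{HK2} they allow a volatility which does not decay, but $h$ must be
Lipschitz in the supremum norm, and this excludes the Stefan condition. In \cite{HK} they allow the Stefan condition and
prove existence and uniqueness when the volatility is $O(x)$. To our knowledge, this is the weakest decay for which the
problem had been solved. On the basis of simulations with volatility $\sqrt x$, they suggest in \cite[Section 6]{HK} that
a weak interpretation of the derivative might give solutions with a rough interface when the decay is slower.

Our first result replaces the bound $O(x)$ by $O(\rho(x))$, where $\rho$ is any nondecreasing function with
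\begin{equation}\label{H}\tag{H}
\int_0^1\frac{\rho(x)^2}{x^2}\dd x<\infty,
\end{equation}
and shows that (H) is also necessary. For powers $x^\alpha$ the range is $\alpha>1/2$. Our second result concerns the
natural weak interpretation, in which the slopes are replaced by difference quotients or local averages at a scale
$\eps$, and $\eps\to0$. M\"uller \cite{Mu} proved convergence of such approximations for coloured noise, and noted that
the white noise case had not been addressed. We take the same additive volatility $\rho$ in both phases, and prove that
the interfaces always converge. Under (H) the limit is the Stefan interface. When (H) fails, the limit is constant.

The interface freezes because the zeros of the profiles accumulate at $x=0$ so densely that the slopes there lose all
dependence on the rest of the solution. The closest earlier result in this direction is that of Zambotti \cite{Za}. For
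constant volatility and a fixed boundary, he showed that the reflection measure has infinite mass, and that its leading
divergence does not depend on the initial condition. His proof uses the explicit invariant measure. Here no invariant
measure is available, and we need the finite part of the flux. A different kind of triviality at the boundary of an SPDE
was found in \cite{GH}.

As in \cite{XZ,HK}, we separate the reflection from the noise by means of an obstacle problem. We also borrow several
classical ideas: the stopping time representation of obstacle problems \cite{BL} (see \cite{DZ} for a related
representation for reflected SDEs), the removal of a curved boundary by Girsanov's theorem \cite{No}, the comparison of
Brownian and non-tangential maximal functions \cite{BGS}, and truncation in a time-integrated norm \cite{dBD}.

The paper is arranged as follows. Section 2 contains the definitions and the two main theorems. In Section 3 we prove a
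stability estimate for the obstacle problem which is integrated in time, and is uniform over H\"older continuous
interfaces. Section 4 gives the matching estimates for stochastic convolutions. Section 5 proves existence, uniqueness
and the necessity of (H). Freezing is proved in Section 6.

\section{Notion of Solution and Statement of Main Theorems}

Let $C_0$ be the space of continuous functions on $[0,1]$ which vanish at both ends. For $u\in C_0$ put
$\|u\|_\HH=\sup_{0<x\le1}|u(x)|/x$. As in \cite{HK}, $\HH$ is the Banach space of those $u\in C_0$ which are
differentiable at $0$. We write $[u]_{\alpha,I}$ for the $\alpha$-H\"older seminorm on an interval $I$, omitting $I$ when
it is the whole domain, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The noises are white noises with respect to a
filtration satisfying the usual conditions. We fix $p_0\in\R$ and nonnegative $v_0^1,v_0^2\in\HH$.

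\begin{defn}
A local solution of \eqref{system} with terminal time $\tau$ is an adapted collection $(v^1,\eta^1,v^2,\eta^2,p)$ with
the given initial data, for which there are bounded stopping times $\tau_n\uparrow\tau$ such that the following hold
almost surely on each $[0,\tau_n]$.
\begin{enumerate}[(i)]
\item $v^i$ is a continuous, nonnegative, $C_0$-valued path, and $\eta^i$ is a nonnegative Radon measure on
$[0,\tau_n]\times(0,1)$ carried by $\{v^i=0\}$.
\item $v^i(t)\in\HH$ for almost every $t$, and $\|v^i\|_\HH^{12}+|h|^2+\|f_i\|_\infty+\|\sigma_i\|_{L^2}^2$, evaluated
along the solution, is integrable in time.
\item $p(t)=p_0+\int_0^th(v^1(s),v^2(s))\dd s$, and the two SPDEs hold, in time-integrated form, when tested against
functions in $C_c^\infty(0,1)$.
\end{enumerate}
We say that it is the unique maximal solution if every local solution is a restriction of it.
\end{defn}

A cut-off argument extends (iii) to smooth, time-dependent test functions vanishing at $x=0,1$. The definition is that
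of \cite{HK} in the relative frame, except that continuity in $\HH$ is replaced by (ii). The profiles in the fixed frame
are $v^1(t,p(t)-x)$ and $v^2(t,x-p(t))$.

Throughout, $\rho:[0,1]\to[0,\infty)$ is nondecreasing, and the coefficients are measurable. We say that \emph{(A) holds}
if for all $T,M$ there is a constant $C$ such that, for $t\le T$ and arguments of $\HH$-norm at most $M$, the function
$h$ is $C$-Lipschitz on $\HH^2$ and
\begin{align*}
|f_i(x,t,0)|&\le C,& |f_i(x,t,u)-f_i(x,t,\tilde u)|&\le C\|u-\tilde u\|_\HH,\\
|\sigma_i(x,t,0)|&\le C\rho(x),& |\sigma_i(x,t,u)-\sigma_i(x,t,\tilde u)|&\le C\rho(x)\|u-\tilde u\|_\HH.
\end{align*}
It holds \emph{globally} if $C$ does not depend on $M$. We will also use the following condition of Dudley--Fernique type,
which is slightly stronger than (H):
\begin{equation}\tag{D}
\int_0^{1/2}\Big(\int_0^r\frac{\rho(x)^2}{x^2}\dd x\Big)^{1/2}\frac{\mathrm{d}r}{r\sqrt{\log(1/r)}}<\infty.
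\end{equation}

\begin{thm}\label{main}
\begin{enumerate}[(a)]
\item Suppose that (H) holds and (A) holds globally. Then \eqref{system} has a unique maximal solution. Almost surely
$\tau>0$, and $\int_0^\tau\|v(t)\|_{\HH^2}^{12}\dd t=\infty$ on $\{\tau<\infty\}$.
\item Suppose that (D) and (A) hold. Then \eqref{system} has a unique maximal solution among solutions which are
continuous in $\HH^2$. Almost surely $\tau>0$, and $\sup_{t<\tau}\|v(t)\|_{\HH^2}=\infty$ on $\{\tau<\infty\}$.
\item Suppose that (H) fails and that, for $i=1$ or $i=2$, $|\sigma_i(x,t,u)|\ge\rho(x)$ for all $x,t,u$. Then every
local solution has $\tau=0$ almost surely.
\end{enumerate}
\end{thm}

\begin{rem}
The main theorem of \cite{HK} is the case $\rho(x)=x$ of (b). Part (b) applies to $x^\alpha$ for every $\alpha>1/2$, and
part (c) to $0\le\alpha\le1/2$. For $\rho(x)=\sqrt x\,(\log(e/x))^{-\beta}$, condition (H) holds exactly when
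$\beta>1/2$, and (D) exactly when $\beta>1$.
\end{rem}

\begin{defn}
A regularised Stefan condition is a family of maps $h_\eps:C_0^2\to\R$, $0<\eps<1$, such that
$h_\eps(u^2,u^1)=-h_\eps(u^1,u^2)$ and
\begin{equation}\label{heps}
|h_\eps(u)-h_\eps(\tilde u)|\le C\sum_{i=1}^2\int\frac{|u^i(x)-\tilde u^i(x)|}{x}\,\mu_\eps(\mathrm{d}x).
\end{equation}
Here $C$ does not depend on $\eps$, and $\mu_\eps$ is a probability measure on $(0,\eps]$ with
$\int x^{-1}\mu_\eps(\mathrm{d}x)<\infty$.
\end{defn}

Examples are the difference quotient $\gamma(u^1(\eps)-u^2(\eps))/\eps$, one-sided differences of higher order, and the
volume imbalance $2\gamma\eps^{-2}\int_0^\eps(u^1-u^2)\dd x$ of \cite{Mu}, with $\gamma$ of either sign.

\begin{thm}\label{freeze}
Let $\sigma_1=\sigma_2=\rho(x)$, and let the $f_i$ be defined for $u\in C_0$, bounded, and uniformly Lipschitz in $u$ for
the supremum norm. Let $(h_\eps)$ be a regularised Stefan condition. Then \eqref{system} with $h=h_\eps$ has a unique
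global solution with continuous $C_0$-valued profiles. Its interface $p_\eps$ behaves as follows, for every $T>0$, as
$\eps\to0$.
\begin{enumerate}[(a)]
\item If (H) holds and $h_\eps\to h$ pointwise on $\HH^2$, then $\one_{\{T<\tau\}}\sup_{t\le T}|p_\eps(t)-p(t)|\to0$ in
probability, where $p$ and $\tau$ are given by Theorem \ref{main}(a).
\item If (H) fails, then $p_\eps$ converges to the constant $p_0$ in probability in $C^{3/5}([0,T])$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (b) rules out the rough interface suggested in \cite{HK} as a limit of these regularisations. It gives no rate, and
it does not cover lattice schemes or phases with different volatilities. The initial data and drifts of the two phases
need not be equal.
\end{rem}

From now on $T\ge1$ is fixed and $A=8T$. The letters $\ell,m$ denote elements of $\D=\{2^{-k}:k\ge0\}$ unless stated
otherwise. Constants may depend on $T$ and on the data, but never on $\eps$.

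\section{The Deterministic Obstacle Problem and Time-Integrated Bounds in $\HH$}

Call $(v,\eta)$ a \emph{reflected pair} if $v\in C([0,T];C_0)$ is nonnegative and $\eta$ is a nonnegative Radon measure on
$[0,T]\times(0,1)$ carried by $\{v=0\}$. We use the following known result.

\begin{thm}[{\cite[Theorem 1.4]{NP}, \cite[Theorem 3.2]{HK}}]\label{known}
For $z\in C([0,T];C_0)$ with $z(0)\ge0$, there is a unique reflected pair with $v(0)=z(0)$ and
$(\partial_t-\Delta)(v-z)=\eta$. The map $\Phi:z\mapsto v$ is non-anticipating and $2$-Lipschitz for the supremum norm.
It preserves $C([0,T];\HH)$ and is $2$-Lipschitz for the norm of that space.
\end{thm}

Under (H) alone we will have no bound on the slope which is uniform in time. We work instead with the maximal functions
\[
N_\ell r(t)=\sup_{m\ge\ell}\ \frac1m\,\sup\big\{|r(u,y)|:\ (t-m^2)^+\le u\le t,\ 0\le y\le m\big\},
\qquad\ell\in\D\cup\{0\},
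\]
and we write $N=N_0$. Note that $\|r(t)\|_\HH\le2Nr(t)\le2\sup_{u\le t}\|r(u)\|_\HH$.

\subsection{A Probabilistic Representation}

For a Lipschitz path $p$ put $L_p=\partial_t-\Delta+p'(t)\partial_x$. The two phases are governed by $L_p$ and $L_{-p}$.
Call $p$ \emph{admissible} if moreover $[p]_{3/5}\le1$. Our constants will not depend on $\|p'\|_\infty$.

Let $B$ be a Brownian motion with generator $\Delta$ on an auxiliary space. Given $t\le T$ and $x\in(0,1)$, write $\bE_x$
for the expectation there. For a reflected pair $(v,\eta)$, define
\[
Y_s=x+B_s-p(t)+p(t-s),\qquad \varsigma=\varsigma_t=\inf\{s\le t:\ v(t-s,Y_s)=0\},
\]
with $\inf\emptyset=\infty$. The process $Y$ stays in $(0,1)$ before $\varsigma$. We will repeatedly use this fact:
\begin{equation}\label{sub}
\parbox{0.85\textwidth}{if $u$ is continuous on $[0,t]\times[0,1]$ and $L_pu\le0$ as a distribution on an open set, then
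$u(t-s,Y_s)$, stopped on leaving that set, is a submartingale.}
\end{equation}
To see this, pass to the variable $x-p(t)$, in which $L_p$ is the heat operator, mollify, and apply It\^o's formula.

Now let $p$ be admissible and put $X_s=x+B_s+s^{3/5}$. We regard $Y$ and $\varsigma$ as functions of the path $X$, and
note that
\begin{equation}\label{XY}
X_s-2s^{3/5}\le Y_s\le X_s.
\end{equation}
Let $\bQ_x$ denote probability and expectation when $X$ is instead the modulus of a three-dimensional Brownian motion with
generator $\Delta$, with $X_0=x$. By Girsanov's theorem and Doob's transform, for a stopping time $S\le t$ and a
nonnegative functional $F$ of the path up to time $S$,
\begin{equation}\label{doob}
\bE_x\Big[F;\ \min_{[0,S]}X>0\Big]=x\,\bQ_x\Big[\frac{\cE_S}{X_S}F\Big],\qquad
\cE_s=\exp\Big(\frac3{10}\int_0^su^{-2/5}\dd X_u-\frac9{20}s^{1/5}\Big).
\end{equation}
Put $\cE^*=\sup_{s\le T}(\cE_s\vee\cE_s^{-1})$. Integration by parts gives
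$\log\cE^*\le C+C\sup_{s\le T}s^{-9/20}|X_s-x|$. This supremum is at most the $9/20$-H\"older seminorm of the
three-dimensional motion, so all moments of $\cE^*$ under $\bQ_x$ are bounded uniformly in $x$. We also have
\begin{equation}\label{bessel}
\bQ_x[X_s^{-2}]\le\frac Cs,\qquad
\bQ_x\Big(\inf_{u\ge s}X_u\le y\Big)=\bQ_x\Big[1\wedge\frac y{X_s}\Big]\le\frac{Cy}{\sqrt s}.
\end{equation}

\subsection{The Stability Estimate}

For a continuous function $r$ and $\ell\in\D\cup\{0\}$, let
\[
r^*_\ell(t)=\sup\big\{|r(t-s,y)|/X_s:\ 0\le s\le t,\ X_s>\ell,\ 0\le y\le X_s\wedge1\big\}.
\]

\begin{prop}\label{maximal}
For $q\ge1$ and $t_1\le T$, we have
$\int_0^{t_1}\sup_x\bQ_x[r_\ell^*(t)^q]\dd t\le C_q\int_0^{t_1}N_\ell r(t)^q\dd t$.
\end{prop}

\begin{proof}
Fix $\lambda>0$. Call $(u,\xi)\in[0,t_1]\times(\ell,\infty)$ bad if $\sup_{y\le\xi\wedge1}|r(u,y)|>2\lambda\xi$. For such a
point, let $m$ be the least element of $\D$ with $m\ge\xi\wedge1$. Then $\ell\le m\le2\xi$, so $N_\ell r>\lambda$ on
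$(u,u+m^2)\cap(0,t_1)$. Let $U$ be the union of all the intervals $(u,u+m^2)$. To a component $I$ of $U$, with left
endpoint $u_I$, attach the box $\bar I\times(0,|I|^{1/2}]$ if $|I|<1$, and $\bar I\times(0,\infty)$ otherwise. These boxes
cover the bad points.

Let $\pi_I(t)$ be the supremum over $x$ of the probability that $(t-s,X_s)$ visits the box of $I$. It vanishes for
$t<u_I$. Suppose that $|I|<1$ and $t>u_I$. By the strong Markov property, a path which visits the box has
$X_{t-u_I}\le2|I|^{1/2}$ with conditional probability at least $c>0$. The bound on the three-dimensional heat kernel then
gives $\pi_I(t)\le1\wedge C(|I|/(t-u_I))^{3/2}$. Hence $\int_0^{t_1}\pi_I\le C|I\cap(0,t_1)|$. The same inequality holds
with $C=T$ when $|I|\ge1$. Summing over components,
\[
\int_0^{t_1}\sup_x\bQ_x\big(r^*_\ell(t)>2\lambda\big)\dd t\le C\,|\{t\le t_1:\ N_\ell r(t)>\lambda\}|.
\]
Now integrate against $\lambda^{q-1}\mathrm{d}\lambda$.
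\end{proof}

\begin{thm}\label{stability}
Let $p$ be admissible, and let $(v,\eta)$, $(\tilde v,\tilde\eta)$ be reflected pairs on $[0,t_1]$ with
$v(0)\ge\tilde v(0)$. Suppose that $L_p(v-\tilde v-r)=\eta-\tilde\eta$, where $r\in C([0,t_1];C_0)$ and $r(0)=0$. Then
\[
|v-\tilde v|(t,x)\le\bE_x\big[(v-\tilde v)(0,Y_t);\ \varsigma>t\big]+xR(t),
\]
where $\varsigma$ is defined from $v$, and $\|R\|_{L^q(0,t_1)}\le C_q\|Nr\|_{L^q(0,t_1)}$ for $2\le q<\infty$.
\end{thm}

\begin{proof}
We have $L_p(v-\tilde v-r)\le0$ on $\{v>0\}$, and $v-\tilde v\le0$ on $\{v=0\}$. With $S=\varsigma\wedge t$, \eqref{sub} gives
\[
(v-\tilde v)(t,x)\le\bE_x[(v-\tilde v)(0,Y_t);\ \varsigma>t]+|r(t,x)|+\bE_x|r(t-S,Y_S)|.
\]
The last integrand vanishes unless $Y$, and hence $X$, is positive on $[0,S]$. By \eqref{XY} and \eqref{doob}, the last
term is at most $x\,\bQ_x[\cE^*r_0^*(t)]$. The same argument applies to $\tilde v-v$, whose initial value is nonpositive.
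So we can take $R(t)=2Nr(t)+\sup_x\bQ_x[\cE^*r_0^*(t)]$, and conclude by H\"older's inequality and
Proposition \ref{maximal}.
\end{proof}

Let $S_p(t,s)$ be the solution operator of $L_pu=0$ with Dirichlet conditions. Thus $S_p(t,s)\varphi(x)$ is the
expectation of $\varphi(Y_{t-s})$ on the event that $Y$ has not left $(0,1)$.

\begin{prop}\label{linear}
Let $p$ be admissible.
\begin{enumerate}[(i)]
\item If $|\varphi(y)|\le\alpha y+\beta$ with $\alpha,\beta\ge0$, then
$|S_p(t,s)\varphi(x)|\le Cx\,(\alpha+\beta/\sqrt{t-s})$.
\item Let $k\in L^2((0,t_1)\times(0,1))$, let $F$ be bounded with $F(s)\in C_0$, and put
$\kappa(s)=\|k(s)\|_{L^2}+[F(s)]_{2/5}$. The solution $r\in C([0,t_1];C_0)$ of $L_pr=k+\partial_xF$, $r(0)=0$, satisfies
$\|Nr\|_{L^3(0,t_1)}\le C\|\kappa\|_{L^2(0,t_1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from \eqref{XY}--\eqref{bessel}. For (ii), domination by the free heat kernel gives
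$\|S_p(t,s)\varphi\|_\infty\le C(t-s)^{-1/4}\|\varphi\|_{L^2}$. We claim also that
\[
\|S_p(t,s)\partial_x\varphi\|_\infty\le C(t-s)^{-3/10}[\varphi]_{2/5},\qquad\varphi\in C_0.
\]
By approximation, assume that $\varphi\in C_c^\infty(0,1)$ and $[\varphi]_{2/5}=1$. Let $u$ and $\Psi$ solve
$L_pu=L_p\Psi=0$ on the whole line, with values $\partial_x\varphi$ and $|x|^{-3/5}+|x-1|^{-3/5}$ at time $s$. Both are
bounded in absolute value by $C(t-s)^{-3/10}$. As $|p(t)-p(s)|\le C\sqrt{t-s}$, we have $\Psi(t,x)\ge c(t-s)^{-3/10}$ for
$x=0,1$. So $u-S_p(\cdot,s)\partial_x\varphi$, which starts from zero, is bounded by $C\Psi$ on the lateral boundary. By the
maximum principle it is bounded by $C\Psi$ everywhere, and the claim follows.

Apply these two bounds on the first half of a time interval, and (i) on the second half. Duhamel's formula yields
\[
|r(u,x)|\le C\int_0^u\kappa(s)(u-s)^{-3/10}\Big(1\wedge\frac x{\sqrt{u-s}}\Big)\dd s.
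\]
For $x\le\ell$ and $t-\ell^2\le u\le t$, split the integral into the range $u-s\le\ell^2$ and the ranges $u-s\asymp m^2$,
$m\ge\ell$. The Cauchy--Schwarz inequality gives
\[
Nr(t)\le C\sum_mm^{-3/5}\|\kappa\|_{L^2((t-Am^2)^+,\,t)}.
\]
By Fubini's theorem, the integral in $t$ of the cube of the last norm is at most $Am^2\|\kappa\|_{L^2(0,t_1)}^3$. Since
$2/3>3/5$, the series converges in $L^3$.
\end{proof}

\section{Key Estimates}

\subsection{Heat Kernel Estimates}

Let $G(s,x,y)$ be the Dirichlet heat kernel of $[0,1]$, extended to an odd, $2$-periodic function of $x\in\R$, and let
$P_s$ be its semigroup. By \cite[Proposition 4.2]{HK}, for $s\le T$ and $x\in(0,1]$,
\begin{equation}\label{HKkernel}
\int_0^1\frac1x\big(G(s,x,y)+y|\partial_yG(s,x,y)|\big)\dd y\le\frac C{\sqrt s}.
\end{equation}
Comparison with the kernel of $[0,4m]$, scaling and Hopf's lemma give, for any real $0<m\le1/4$,
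\begin{equation}\label{lower}
G(s,x,y)\ge cx/m^2\qquad\text{if }m^2\le s\le4m^2,\ \ 0\le x\le2m,\ \ m\le y\le2m.
\end{equation}

We measure the effect on the slope of the noise at scale $m$, and of all scales down to $\ell$, by
\[
a(m)=\sqrt m\,\sup_y\frac{\rho(y)}{y+m},\qquad V(\ell)=\sum_{m\ge\ell}a(m)^2.
\]
Since $\rho$ is nondecreasing, $\rho(m)^2/(4m)\le a(m)^2\le4m\sum_{n\in\D,\,n\ge m}\rho(n)^2/n^2$. Also
$a(m/2)^2\le2a(m)^2$. Therefore
\begin{equation}\label{V}
V(\ell)\asymp\sum_{m\ge\ell}\frac{\rho(m)^2}m,\qquad V(2^{-k}\ell)\le C2^kV(\ell),
\end{equation}
with absolute constants. In particular, (H) is equivalent to $V(0)<\infty$.

Let $d$ be the distance from $x$ to the set $\pm y+2\mathbb Z$. For $s\le A$ and $0\le j\le3$, the image formula gives
$|\partial_x^jG|\le Cs^{-(j+1)/2}e^{-d^2/16s}$. Moreover $\rho(y)\le a(m)m^{-1/2}(|x|+d+m)$. Hence
\begin{equation}\label{kernel}
\int_0^1|\partial_x^jG(s,x,y)|^2\rho(y)^2\dd y\le Cs^{-j-1/2}\,\frac{a(m)^2(|x|+m)^2}m,\qquad s\le Am^2,\ x\in\R.
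\end{equation}

\subsection{Mild Form Estimates and Continuity}

Let $q\ge12$ and let $\phi$ be predictable, with $|\phi(r,y)|\le\lambda(r)\rho(y)$ for a process
$\lambda\in L^q(\Omega\times(0,T))$. In this subsection the constants depend only on $T$. For a predictable process $c$, put
\[
I_{s,c}(u,x)=\int_s^u\!\int_0^1G(u-r,x+c(r),y)\phi(r,y)\,W(\mathrm{d}r,\mathrm{d}y),\qquad
\bar\lambda_m(t)^q=\frac1{m^2}\,\E\int_{(t-Am^2)^+}^t\lambda^q\dd r.
\]
The usual stochastic convolution is $K=I_{0,0}$.

\begin{prop}\label{increments}
Let $(t-Am^2)^+\le s\le u\le\tilde u\le t$, $|x-\tilde x|\le m$ and $|c|,|\tilde c|\le Am$. Put
$d=|x-\tilde x|+|u-\tilde u|^{1/2}+\|c-\tilde c\|_{L^\infty(\Omega\times(s,t))}$. Then
\[
\|I_{s,c}(u,x)-I_{s,\tilde c}(\tilde u,\tilde x)\|_q\le C\sqrt q\,\bar\lambda_m(t)\,a(m)(|x|+m)\,(d/m)^{1/2-2/q}.
\]
\end{prop}

\begin{proof}
By \eqref{kernel}, the squared $L^2(\rho^2\mathrm{d}y)$-norm of the difference of the kernels at time $r$ is at most
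$Cm^{-1}a(m)^2(|x|+m)^2g(r)$. Here $g(r)=(u-r)^{-1/2}\wedge d^2(u-r)^{-3/2}$ for $r<u$, and $g(r)=(\tilde u-r)^{-1/2}$ for
$u<r<\tilde u$. We have $\|g\|_{L^{q/(q-2)}}\le Cd^{1-4/q}$. Apply Burkholder's inequality, whose constant for continuous
martingales is at most $C\sqrt q$, and then H\"older's inequality in time.
\end{proof}

We pass from such bounds to suprema by Kolmogorov's chaining argument. The $k$th generation of a parabolic dyadic grid has
$O(2^{3k})$ points, and $1/2-2/q\ge1/3\ge3/q+1/12$. So the chaining constants are uniform in $q\ge12$.

\begin{prop}\label{stochmax}
Suppose that $\lambda$ vanishes before time $t_1-\delta$, where $0<\delta\le t_1\le T$. For $\ell_0\in\D\cup\{0\}$,
\[
\|N_{\ell_0}K\|_{L^q(\Omega\times(0,t_1))}\le
C\sqrt q\,\Big(\sum_{m\ge\ell_0}a(m)^2\Big(1\wedge\frac\delta{m^2}\Big)^{2/q}\Big)^{1/2}
\|\lambda\|_{L^q(\Omega\times(0,t_1))}.
\]
\end{prop}

\begin{proof}
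Fix $t$ and $\ell\ge\ell_0$, and put $s_\ell=(t-2\ell^2)^+$. For $(t-\ell^2)^+\le u\le t$, write $K=I_{s_\ell,0}+K^\ell$, so
that $K^\ell$ is the integral over times $r<s_\ell$. For these times $u-r\ge(t-r)/2$. Splitting them into the ranges
$t-r\asymp m^2$, $m\ge\ell$, and using \eqref{kernel}, we obtain for $j=1,2,3$
\begin{equation}\label{old}
\|\partial_x^jK^\ell(u,x)\|_q^2\le Cq\,(1+|x|/\ell)^2\sum_{m\ge\ell}m^{2-2j}a(m)^2\bar\lambda_m(t)^2.
\end{equation}
The variables $\partial_xK^\ell(t,0)$ are the values at the times $s_\ell$ of a single martingale, with integrand
$\partial_xG(t-r,0,y)\phi(r,y)$. The same computation, with the maximal form of Burkholder's inequality, therefore gives
\[
\Big\|\sup_{\ell\ge\ell_0}|\partial_xK^\ell(t,0)|\Big\|_q^2\le Cq\sum_{m\ge\ell_0}a(m)^2\bar\lambda_m(t)^2.
\]
Let $e_\ell$ be the supremum of $\ell^{-1}|K(u,x)-x\,\partial_xK^\ell(t,0)|$ over $[(t-\ell^2)^+,t]\times[0,\ell]$. The
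increments of $I_{s_\ell,0}$ on this box are controlled by Proposition \ref{increments}. Since
$\partial_uK^\ell=\partial_x^2K^\ell$, those of $K^\ell(u,x)-x\,\partial_xK^\ell(t,0)$ are controlled by \eqref{old} with
$j=2,3$. Both functions vanish at $x=0$, so chaining gives
\[
\|e_\ell\|_q^2\le Cq\sum_{m\ge\ell}(\ell/m)^2a(m)^2\bar\lambda_m(t)^2.
\]
Now $\|\sup_\ell e_\ell\|_q^2\le\sum_\ell\|e_\ell\|_q^2$, and so
$\|N_{\ell_0}K(t)\|_q^2\le Cq\sum_{m\ge\ell_0}a(m)^2\bar\lambda_m(t)^2$. To finish, use Minkowski's inequality in
$L^{q/2}(0,t_1)$ and the bound $\int_0^{t_1}\bar\lambda_m^q\le(A\wedge\delta m^{-2})\,\E\int_0^{t_1}\lambda^q$.
\end{proof}

\begin{rem}\label{away}
If $\phi$ vanishes for $y\le y_0$, where $y_0>0$, then the continuous, odd function $K$ solves the heat equation in
$|x|<y_0$ with zero initial data. It is therefore smooth there, and $K\in C([0,T];\HH)$.
\end{rem}

\begin{prop}\label{continuity}
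If (D) holds and $\lambda$ is bounded by a constant, then $K\in C([0,T];\HH)$ almost surely.
\end{prop}

\begin{proof}
Assume that $\lambda\le1$, and extend $\phi$ by zero to times in $(T,T+1]$. Let $n_j=2^{-2^j}$, and let $K_j$ be the
convolution of $\phi\one_{\{n_{j+1}<y\le n_j\}}$. By Remark \ref{away}, it suffices to show that
$\sum_{j\ge4}\E\sup_{t\le T}\|K_j(t)\|_\HH<\infty$.

By the maximum principle, the supremum of $|K_j(u,x)|/x$ over $u\le T$ is attained at a point with $x\ge n_{j+1}$. Then
$NK_j$ is at least half of this supremum on a time interval of length $n_{j+1}^2$. Take $q=2^j$, so that
$n_{j+1}^{-2/q}=16$. Apply Proposition \ref{stochmax} on $[0,T+1]$, with $\rho\wedge\rho(n_j)$ in place of $\rho$. By \eqref{V},
\[
\E\sup_{t\le T}\|K_j(t)\|_\HH\le32\,\|NK_j\|_{L^q(\Omega\times(0,T+1))}
\le C2^{j/2}\Big(\int_0^{n_{j-1}}\frac{\rho(x)^2}{x^2}\dd x\Big)^{1/2}.
\]
This is at most a constant times the part of the integral in (D) over $[n_{j-1},n_{j-2}]$.
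\end{proof}

\subsection{The Effect of the Moving Frame}

Here $\phi=\rho$, and we write $z=I_{0,0}$. Let $p$ be adapted with Lipschitz paths, and put $c=p-p(s)$. It\^o's product
rule, applied to Fourier coefficients in $x$, shows that
\begin{equation}\label{shifted}
\zeta(u,x)=I_{s,c}(u,x-c(u))\quad\text{satisfies}\quad L_p\zeta=\rho\dot W\ \text{ on }(s,T)\times(0,1).
\end{equation}
Put $\omega(\ell)=\sum_{m\ge\ell}m^{1/60}\sqrt{V(m)}$. If (H) fails, then $\omega(\ell)=o(\sqrt{V(\ell)})$ as $\ell\to0$,
by dominated convergence. In that case, the next result says that the motion of the frame has a lower order effect.

\begin{prop}\label{frame}
Let $p$ be adapted and admissible, let $v_0\in\HH$, and let $f$ be a random function bounded by a constant. Let $z_p$
solve $L_pz_p=f+\rho\dot W$, $z_p(0)=v_0$, with Dirichlet conditions. There is a random variable $\Lambda$, with
$\|\Lambda\|_{200}\le C$ uniformly in $p$, such that
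\[
|z_p-z|(t,y)\le\Lambda\,\omega(\ell)\,(y+\ell)\qquad\text{for all }t\le T,\ y\in[0,1],\ \ell\in\D.
\]
\end{prop}

\begin{proof}
We assume that $\rho\not\equiv0$, the only case which we use. By Proposition \ref{linear}(i), $v_0$ and $f$ contribute at
most $Cy$, so we may take them to be zero. Let $r_s$ solve $L_pr_s=-p'\partial_xz$, $r_s(s)=0$, with Dirichlet
conditions. Then $z_p-z=r_0$. We first find $\Lambda$ such that
\begin{equation}\label{onestep}
|r_s(u,y)|\le\Lambda\,m^{1/60}\sqrt{V(m)}\,(y+m)
\quad\text{for }m\in\D,\ s\in m^2\mathbb N_0,\ s\le u\le(s+Am^2)\wedge T.
\end{equation}
On such an interval, $c=p-p(s)$ satisfies $|c|\le Am^{6/5}$. Put $D=I_{s,c}-I_{s,0}$ and
\[
\hat r(u,x)=z(u,x-c(u))-z(u,x)+D(u,x-c(u)).
\]
The function $z-I_{s,0}$ solves the heat equation on $\R$. So, by \eqref{shifted}, $\hat r$ has the same equation and
initial value as $r_s$.

Take $q=200$, and consider a box of size $Am^2\times m$ at position $x$. We measure $L^q(\Omega)$-norms in units of
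$\sqrt{V(m)}(|x|+m)$. By Proposition \ref{increments} and \eqref{old}, increments of $z$ over a parabolic distance $d\le m$
are $O((d/m)^{1/3})$. Chaining with H\"older exponent $1/6$ shows that the supremum of $|z(u,x-c(u))-z(u,x)|$ over the box
is $O(m^{1/30})$. By Proposition \ref{increments}, the values of $D$ are $O(m^{1/15})$ and its increments are
$O((d/m)^{1/3})$. Its increments are thus also $O(m^{1/30}(d/m)^{1/6})$, and its supremum is $O(m^{1/30})$. There are
$O(m^{-3})$ boxes at scale $m$, and $\sum_mm^{-3+200/60}<\infty$. This proves \eqref{onestep} for $\hat r$.

Let $S$ be the minimum of $u-s$ and the exit time of $Y$ from $(0,1)$. Then
$r_s(u,y)=\hat r(u,y)-\bE_y\hat r(u-S,Y_S)$, and $\bE_yY_S\le y+Am$. So \eqref{onestep} holds for $r_s$, after multiplying
$\Lambda$ by a constant.

Finally, given $t$, put $s_1=0$ and $s_m=m^2(\lfloor t/m^2\rfloor-1)^+$ for $m<1$. These times increase as $m$ decreases,
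and $t-s_m\le Am^2$. Also $t-s_m\ge m^2$ unless $s_m=0$. We have
\[
r_0(t)=r_{s_\ell}(t)+\sum_{m>\ell}S_p(t,s_{m/2})\,r_{s_m}(s_{m/2}).
\]
The first term is bounded by \eqref{onestep}. By Proposition \ref{linear}(i), the $m$th summand is at most
$C\Lambda m^{1/60}\sqrt{V(m)}\,y$.
\end{proof}

\section{Existence, Uniqueness and Non-Existence}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\mathcal X$ be the space of predictable processes in $L^{12}(\Omega\times(0,T);\HH^2)$. Write $|v|_t$ for the pathwise
norm in $L^{12}(0,t;\HH^2)$, and $\|v\|_{\mathcal X,t}=\|\,|v|_t\|_{12}$. Fix $M\ge1$, let $\chi(s)=1\wedge(2-s)^+$, and
define the truncation $\hat v(t)=\chi(|v|_t/M)v(t)$. Then
\begin{equation}\label{trunc}
|\hat v|_t\le2M,\qquad|\hat v-\hat u|_t\le3|v-u|_t.
\end{equation}
For the second bound, suppose that $|v|_\cdot$ reaches $2M$ no earlier than $|u|_\cdot$ does. With $\chi_v,\chi_u$ the two
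cut-offs, write $\hat v-\hat u=(\chi_v-\chi_u)v+\chi_u(v-u)$. The first term vanishes after that time, and
$|\chi_v-\chi_u|\le|v-u|_t/M$ on $[0,t]$.

Define $\Gamma(v)^i=\Phi(Z^i(v))$, where
\begin{align*}
Z^i(v)(t)=P_tv_0^i&+\int_0^tP_{t-s}\big[f_i(\cdot,s,\hat v^i(s))+(-1)^ih(\hat v(s))\,\partial_x\hat v^i(s)\big]\dd s\\
&+\int_0^t\!\int_0^1G(t-s,\cdot,y)\,\sigma_i(y,s,\hat v^i(s))\,W^i(\mathrm{d}s,\mathrm{d}y).
\end{align*}
The semigroup is contractive on $\HH$, and is strongly continuous there by the density of smooth functions which are
linear near $0$. By \eqref{trunc}, $h(\hat v)\hat v^i$ is bounded in $L^6(0,T;\HH)$, and is a Lipschitz function of $v$
with values in that space. By \eqref{HKkernel}, and since $s^{-1/2}\in L^{6/5}(0,T)$, the first line therefore belongs to
$C([0,T];\HH)$.

Restrict the stochastic integral to $y>y_0$. By Remark \ref{away} and Theorem \ref{known}, the resulting image under $\Phi$
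lies in $C([0,T];\HH)$. The omitted part has envelope $\rho\wedge\rho(y_0)$, for which $V(0)\to0$ as $y_0\to0$, by (H) and
\eqref{V}. By Proposition \ref{stochmax} and Theorem \ref{stability} with $p=0$, these images converge to $\Gamma(v)^i$ in
the norm of $L^{12}(\Omega\times(0,T);\HH)$. Comparison with $\Phi(P_\cdot v_0^i)=P_\cdot v^i_0$ shows that their norms are
finite. So $\Gamma$ maps $\mathcal X$ into itself.

Suppose that $u=v$ before time $t-\delta$. The same estimates give
\[
\|\Gamma u-\Gamma v\|_{\mathcal X,t}\le
C_M\Big[\delta^{1/3}+\Big(\sum_ma(m)^2(1\wedge\delta m^{-2})^{1/6}\Big)^{1/2}\Big]\|u-v\|_{\mathcal X,t}.
\]
By (H), the prefactor is bounded by some $C_1$ for all $\delta\le T$, and is at most $1/2$ for $\delta=T/n$ with $n$ large.
For general $u,v$, insert the process which equals $u$ before $t-\delta$ and $v$ afterwards. This gives
\[
\|\Gamma u-\Gamma v\|_{\mathcal X,t}\le\tfrac12\|u-v\|_{\mathcal X,t}+C_1\|u-v\|_{\mathcal X,t-\delta}.
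\]
Hence $\Gamma$ is a $3/4$-contraction for the equivalent norm $\sum_{k=1}^n(4C_1)^{-k}\|\cdot\|_{\mathcal X,k\delta}$. Its
fixed points for different $T$ are consistent, and define a process $v_M$ for all times. Together with the measures from
Theorem \ref{known}, it solves \eqref{system} until the positive time $\tau_M=\inf\{t:|v_M|_t\ge M\}$.

Let $v$ be any local solution, with localising times $\tau_n'$, and let
$S=\tau_n'\wedge T\wedge\inf\{t:|v|_t\ge M\}$. By the uniqueness in Theorem \ref{known}, $\one_{[0,S]}v$ is a fixed point of
the contraction $\one_{[0,S]}\Gamma$. So is $\one_{[0,S]}v_M$, as $\Gamma$ is non-anticipating. Thus $v=v_M$ on $[0,S]$, and
the equations then determine $p$ and $\eta^i$. In particular, the $v_M$ can be pasted together up to
$\tau=\lim_M\tau_M$, and every local solution is a restriction of the result. On $\{\tau<\infty\}$ we have
$|v|_{\tau_M}=M$ for all $M$.
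\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Compose $f_i,\sigma_i$ and $h$ with the radial retraction onto the ball of radius $M$ in $\HH$. The new coefficients
satisfy (A) globally. On $[0,T]$, the new $f_i$ and $h$ are bounded, and $|\sigma_i|\le C\rho$. Take the solution from (a),
and set the stochastic integrands to zero after its terminal time. The stochastic convolutions lie in $C([0,T];\HH)$ by
Proposition \ref{continuity}. By Theorem \ref{known} and \eqref{HKkernel}, the solution is continuous in $\HH^2$ before its
terminal time, and there satisfies
\[
\sup_{s\le t}\|v(s)\|_{\HH^2}\le C(\omega)+C|v|_t,
\]
with $C(\omega)$ almost surely finite. Gronwall's lemma shows that it is global. By the uniqueness argument in (a), any
$\HH^2$-continuous solution of \eqref{system} agrees with it until the norm of a profile reaches $M$. Pasting over $M$
finishes the proof.
\end{proof}

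\begin{proof}[Proof of Theorem \ref{main}(c)]
Take $i=1$ and drop the index. Suppose that $\PP(\tau_n>0)>0$. Let $\chi$ be smooth and nondecreasing, equal to $0$ near
$0$ and to $1$ on $[1,\infty)$. Test the equation with $\varphi_k(y)=(1-y)\chi(ky)$. Since
$\int_0^1y(|\varphi_k'|+|\varphi_k''|)\dd y\le C$, the Laplacian and transport terms are bounded by
$C\int_0^{\tau_n}(1+|p'|)\|v\|_\HH\dd s$. The stochastic integrals converge in probability as $k\to\infty$. So, by monotone
convergence, $\int_{[0,\tau_n]\times(0,1)}(1-y)\dd\eta<\infty$ almost surely.

Let $\psi(s,y)=\partial_xG(s,0,y)\ge0$, and recall that $\int_0^\infty\psi(s,y)\dd s=1-y$. By Fubini's theorem, there is a
deterministic $t>0$ with $\PP(\tau_n>t)>0$ such that, almost surely on $\{\tau_n>t\}$,
\[
\int_{[0,t)\times(0,1)}\psi(t-s,y)\,\eta(\mathrm{d}s,\mathrm{d}y)
+\int_0^t\frac{\|f\|_\infty+|p'|\,\|v\|_\HH}{\sqrt{t-s}}\dd s<\infty.
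\]
Test the equation with $\psi(t-s,y)$ on $[0,u]$, $u<t$, and use \eqref{HKkernel} with $x\to0$. On $\{\tau_n>t\}$ we obtain,
as $u\uparrow t$,
\[
0\le\int_0^1v(u,y)\psi(t-u,y)\dd y=M_u+O(1),\qquad
M_u=\int_0^{u\wedge\tau_n}\!\!\int_0^1\psi(t-s,y)\,\sigma\,W(\mathrm{d}s,\mathrm{d}y).
\]
A continuous local martingale has finite quadratic variation almost surely on the event that it is bounded below. However,
\eqref{lower} gives $\psi(s,y)\ge cy^{-2}$ for $y^2\le s\le4y^2$ and $y\le1/4$. Hence, on $\{\tau_n>t\}$, we have
$\langle M\rangle_{t-}\ge c\int_0^{y_0}\rho(y)^2y^{-2}\dd y=\infty$ for some $y_0>0$. This is a contradiction.
\end{proof}

\section{Regularised Problems and Freezing of the Interface}

We now work under the assumptions of Theorem \ref{freeze}. We take $p_0=0$ and usually omit the index $\eps$. Let $z^i$ be
the stochastic convolution of $\rho\dot W^i$. The regularised system with zero initial data and zero drifts will be called
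the \emph{centred system}.

The proof of freezing has three steps. First, the interface of the centred system is symmetric in law, and is H\"older
continuous with an exponent above $1/2$, uniformly in $\eps$. Second, when (H) fails, the slopes forget the past. Third,
$p$ is therefore close to a concatenation of many short, independent centred interfaces, and such a concatenation is small.

\subsection{A Priori Bounds}

Let $\mathcal Z^1$ be the field $I_{0,p}$ built from $\rho\dot W^1$, and $\mathcal Z^2$ the field $I_{0,-p}$ built from
$\rho\dot W^2$. Let $H_t$ be the larger of their $2/5$-H\"older seminorms on $[0,t]\times\R$, for the parabolic distance.

\begin{prop}\label{apriori}
The regularised system has a unique global solution, which is a measurable, non-anticipating function of $(z^1,z^2)$.
We have $\|H_t\|_{200}\le Ct^{1/40}$ for $t\le T$. If $p$ is admissible on $[0,t]$, then
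\[
v^i(t,x)\le C(1+H_t)\,x^{2/5},
\]
and for the centred system $[v^i(t)]_{2/5}\le K_0H_t$, where $K_0$ is a constant.
\end{prop}

\begin{proof}
For fixed $\eps$, $h_\eps$ is Lipschitz for the supremum norm. Since $\int_0^1|\partial_yG|\dd y\le Cs^{-1/2}$, Picard
iteration with Theorem \ref{known} solves the system pathwise, for every $(z^1,z^2)$, until the supremum norm blows up. The
path $p$ is $C^1$. In defining $\mathcal Z^i$, set $p=0$ after a possible blow-up time.

By periodicity, the shift in $\mathcal Z^i$ can be reduced modulo $2$. Proposition \ref{increments} with $m=1$ and $q=200$
then bounds the parabolic $9/20$-H\"older seminorm of $\mathcal Z^i$ in $L^{200}(\Omega)$. As $\mathcal Z^i(0)=0$, the
bound on $H_t$ follows.

Take $i=1$, drop the index, and put $\zeta(t,x)=\mathcal Z(t,x-p(t))$. By \eqref{shifted}, $L_p(v-\zeta)\le\|f\|_\infty$ on
$\{v>0\}$. With $S=\varsigma\wedge t$, \eqref{sub} gives
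\[
v(t,x)\le\bE_x\big|\mathcal Z(t,x-p(t))-\mathcal Z(t-S,x-p(t)+B_S)\big|+\|f\|_\infty\bE_xS+S_p(t,0)v_0(x).
\]
The right side is bounded on $[0,T]$, so there is no blow-up.

If $p$ is admissible, Proposition \ref{linear}(i) shows that $S>s$ has probability at most $Cx/\sqrt s$. Hence
$\bE_xS\le Cx$ and $\bE_xS^{1/5}\le Cx^{2/5}$. Burkholder's inequality then gives $\bE_x|B_S|^{2/5}\le Cx^{2/5}$. This proves
the bound on $v$. For the centred system we obtain $v(t,x)\le CH_tx^{2/5}$, and by reflection
$v(t,x)\le CH_t(1-x)^{2/5}$.

Finally, for the centred system and $0<d<1$, apply \eqref{sub} to $(v-\zeta)(t,x+d)-(v-\zeta)(t,x)$ on the set where
$0<x<1-d$ and $v(t,x+d)>0$. When the path is stopped, $v(\cdot,x+d)-v(\cdot,x)\le CH_td^{2/5}$ by the bounds just proved.
The increment of $\zeta$ is at most $H_td^{2/5}$ everywhere. So $v(t,x+d)-v(t,x)\le CH_td^{2/5}$. The opposite difference is
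treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{freeze}(a)]
The $h_\eps$ vanish at $0$ and are uniformly Lipschitz on $\HH^2$. So the corresponding maps $\Gamma_\eps$ of Section 5 are
$3/4$-contractions for a common norm. By dominated convergence, $\Gamma_\eps v\to\Gamma v$ for each $v\in\mathcal X$. Hence
the fixed points $v_{M,\eps}$ converge to $v_M$ in $\mathcal X$, and $h_\eps(v_{M,\eps})\to h(v_M)$ in
$L^{12}(\Omega\times(0,T))$. On $\{|v_M|_T<M\}$, outside an event whose probability tends to zero, neither equation is
truncated on $[0,T]$. The union over $M$ of the events $\{|v_M|_T<M\}$ contains $\{T<\tau\}$.
\end{proof}

\subsection{The Centred System}

For the centred system, let $\mathcal A_t$ be the set of $(z^1,z^2)$ for which the solution exists on $[0,t]$, $p$ is
admissible there, and $[v^i(s)]_{2/5}\le K_0$ for $s\le t$ and $i=1,2$. Put
$\vartheta=\sup\{t\le T:\mathcal A_t\text{ occurs}\}$.

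\begin{prop}\label{centred}
There is $\delta_*>0$, independent of $\eps$, such that
\[
\big\|[p]_{13/20,[0,\vartheta\wedge\delta_*]}\big\|_{200}\le C,\qquad
\PP(\vartheta\le\delta)\le C\delta^2\quad\text{for }\delta\le\delta_*.
\]
Moreover, $(p,\vartheta)$ and $(-p,\vartheta)$ have the same law.
\end{prop}

\begin{proof}
Exchanging $z^1$ and $z^2$ preserves their law and each $\mathcal A_t$, and changes the sign of $p$. This proves the last
statement.

Take two elements of $\mathcal A_t$ which differ by the heat convolution of $(\rho k^1,\rho k^2)$, with $k\in L^2$. Denote
the solutions by $(v,p)$ and $(\tilde v,\tilde p)$, and put $b=p'-\tilde p'$. Then
\[
L_p(v^1-\tilde v^1)=\rho k^1-\partial_x(b\,\tilde v^1)+\eta^1-\tilde\eta^1,
\]
and similarly for the second phase. By \eqref{heps}, Theorem \ref{stability} and Proposition \ref{linear}(ii),
\[
\|b\|_{L^3(0,t)}\le C\|k\|_{L^2}+C\|b\|_{L^2(0,t)}\le C\|k\|_{L^2}+Ct^{1/6}\|b\|_{L^3(0,t)}.
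\]
For $t$ at most some $\delta_0\le1/2$, the last term can be absorbed. For $s<t$, the two values of $F=p(t)-p(s)$ therefore
differ by at most $C_2|t-s|^{2/3}\|k\|_{L^2}$.

We use Borell's inequality \cite{Bo}: if a set has Gaussian measure at least $\Psi(\alpha)$, where $\Psi$ is the normal
distribution function, then its enlargement by the Cameron--Martin ball of radius $\lambda$ has inner measure at least
$\Psi(\alpha+\lambda)$. Suppose that $\PP(\mathcal A_t)\ge1/2$. By symmetry, $\mathcal A_t\cap\{F\le0\}$ has probability at
least $1/4$. Its $\lambda$-enlargement is disjoint from $\mathcal A_t\cap\{F>C_2\lambda|t-s|^{2/3}\}$. The same holds for
$-F$, so
\[
\E\big[|p(t)-p(s)|^{200};\ \mathcal A_t\big]\le C|t-s|^{400/3}.
\]

Let $\delta_1=\sup\{t\le\delta_0:\PP(\mathcal A_t)\ge1/2\}$. It is positive, because $p$ is $C^1$ and $H_t\to0$ as $t\to0$.
The Garsia--Rodemich--Rumsey inequality \cite{GRR} states that
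$[p]_{\alpha,I}^q\le C\iint_{I^2}|p(t)-p(s)|^q|t-s|^{-\alpha q-2}\dd s\dd t$. Apply it on $I=[0,\vartheta\wedge\delta_1]$ with
$\alpha=13/20$ and $q=200$. This gives the first assertion, with $\delta_1$ in place of $\delta_*$.

Suppose that $\vartheta\le\delta\le\delta_1$. The function $t\mapsto[p]_{3/5,[0,t]}$ is continuous. So, by
Proposition \ref{apriori}, either $H_{2\delta}>1$ or $[p]_{3/5,[0,\vartheta]}=1$. In the second case
$[p]_{13/20,[0,\vartheta]}\ge\delta^{-1/20}$. By Markov's inequality, $\PP(\vartheta\le\delta)\le C\delta^2$.

Finally, if $\delta_1<\delta_0$, then $1/2\le\PP(\vartheta\le\delta_1)\le C\delta_1^2$. So $\delta_1$ is bounded below
independently of $\eps$.
\end{proof}

\subsection{Screening by the Zero Set}

We return to general data, and put $\tau_\eps=T\wedge\inf\{t:[p]_{3/5,[0,t]}\ge1\}$. The next proposition is the only place
in the proof of freezing where the failure of (H) is used.

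\begin{prop}\label{screen}
Suppose that (H) fails, and let $\varsigma_t$ be defined from either phase. For every $s_0\in(0,T)$,
\[
\lim_{\eps\to0}\ \sup_{0<x\le\eps}\ \E\int_{s_0}^T\one_{\{t\le\tau_\eps\}}\,\bQ_x(\varsigma_t>s_0)\dd t=0.
\]
\end{prop}

\begin{proof}
Take the first phase and drop the index. Stop $p$ at $\tau_\eps$. Let $z_p$ and $\Lambda$ be as in
Proposition \ref{frame}, with $f$ evaluated along the solution, and put $w=v-z_p$. On $[0,\tau_\eps]$ we have $L_pw=\eta$ and
$w(0)=0$. Hence $w\ge0$, and $w\ge-z_p$ with equality on $\{v=0\}$. By \eqref{sub},
$\|w\|_\infty\le\|z_p\|_\infty\le C\bar\Lambda$, where $\bar\Lambda=\Lambda+\|z\|_\infty$ has bounded expectation.

Let $\cM$ be the restriction of $\PP\otimes\mathrm{d}t$ to $\{s_0\le t\le\tau_\eps\}$, and write
$\pi(s)=\bQ_x(\varsigma_t>s)$. Fix $\kappa\in(0,1)$, and fix $\ell_0\le1/8$ with $2\ell_0^2\le s_0$. We will choose scales
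$\ell_0>\ell_1>\dots$ in $\D$, not depending on $\eps$. Let $1\le j\le n$ and $x\le\ell_n$, and put
$M_s=\cE_sw(t-s,Y_s)/X_s$. Since $L_pw=0$ on $\{v>0\}$, \eqref{sub} and \eqref{doob} give
\begin{equation}\label{balance}
\bQ_x\big[M_{\ell_j^2};\ \varsigma>\ell_j^2\big]
=\bQ_x\big[M_{\ell_{j-1}^2};\ \varsigma>\ell_{j-1}^2\big]
+\bQ_x\big[M_\varsigma;\ \ell_j^2<\varsigma\le\ell_{j-1}^2\big].
\end{equation}
By \eqref{bessel}, the first term on the right is at most $C\bar\Lambda/\ell_{j-1}$. We estimate the other two terms,
writing $\ell=\ell_j$.

\medskip\noindent\emph{Step 1: the last term.} Let $X_*=\inf_{s\ge\ell^2}X_s$. If $\ell^2<\varsigma\le t$ and
$X_*>2^{-k}\ell$, then $M_\varsigma\le\cE^*\,(z_p)^*_{2^{-k}\ell}(t)$. By Propositions \ref{maximal}, \ref{stochmax} and
\ref{frame}, and by \eqref{V},
\[
\big\|(z_p)^*_{2^{-k}\ell}\big\|_{L^{12}(\cM\otimes\bQ_x)}\le C\sqrt{V(2^{-k}\ell)}\le C2^{k/2}\sqrt{V(\ell)}.
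\]
Decompose according to the least $k\ge0$ with $X_*>2^{-k}\ell$. By \eqref{bessel}, the $k$th event has
$\bQ_x$-probability at most $C2^{-k}$. Put $\Delta_j=\int(\pi(\ell_j^2)-\pi(\ell_{j-1}^2))\dd\cM$. H\"older's inequality, with
exponents $12$, $12$, $12/7$ and $4$, gives
\begin{equation}\label{upper}
\int\bQ_x\big[M_\varsigma;\ \ell_j^2<\varsigma\le\ell_{j-1}^2\big]\dd\cM
\le C\sum_{k\ge0}2^{k/2-7k/12}\sqrt{V(\ell_j)}\,\Delta_j^{1/4}\le C\sqrt{V(\ell_j)}\,\Delta_j^{1/4}.
\end{equation}

\medskip\noindent\emph{Step 2: the left side.} With $\phi=\rho$, define
\[
\xi_j=-\ell_j^{-2}\int_{\ell_j}^{2\ell_j}I_{t-2\ell_{j-1}^2,\,0}\,(t-2\ell_j^2,y)\dd y.
\]
For fixed $t$, these are centred Gaussian variables whose laws do not depend on $t$. They use the noise on disjoint time
intervals, and so are independent. By \eqref{lower},
\[
\operatorname{Var}\xi_j\ge c\sum_{\ell_j\le m\le\ell_{j-1}/2}\rho(m)^2/m.
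\]
As (H) fails, \eqref{V} shows that $\operatorname{Var}\xi_j\ge cV(\ell_j)$ once $\ell_j$ is small enough in terms of
$\ell_{j-1}$. By Proposition \ref{linear}(i), the noise before time $t-2\ell_{j-1}^2$ contributes at most
$Cy\|z\|_\infty/\ell_{j-1}$ to $z(t-2\ell^2,y)$. Put $e_j=\ell_{j-1}^{-1}+\omega(\ell_j)$. From $w\ge(-z_p)^+$ and
Proposition \ref{frame} we obtain
\[
\bar w:=\ell^{-2}\int_\ell^{2\ell}w(t-2\ell^2,y)\dd y\ \ge\ \xi_j^+-C\bar\Lambda e_j.
\]

Require also that $\ell^{6/5}\le\kappa\ell/4$ and $5\ell<\kappa$. In a time $\ell^2$, $p$ then moves by at most
$\kappa\ell/4$. Compare with Brownian motion killed on leaving $(\kappa\ell/2,4\ell/\kappa)$. By scaling, the kernel of
$S_p(t-\ell^2,t-2\ell^2)$ is at least $c_\kappa/\ell$ on $[\kappa\ell,\ell/\kappa]\times[\ell,2\ell]$. Since $L_pw\ge0$, it
follows that $w(t-\ell^2,y)\ge c_\kappa\ell\bar w$ for $y\in[\kappa\ell,\ell/\kappa]$.

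Outside an event of $\bQ_x$-probability at most $C_3\kappa$, we have $2\kappa\ell\le X_{\ell^2}\le\ell/\kappa$ and
$\cE^*\le1/\kappa$. In that case $Y_{\ell^2}\in[\kappa\ell,\ell/\kappa]$ by \eqref{XY}. Put $F=(\pi(s_0)-C_3\kappa)^+$. With a
new constant $c_\kappa$,
\begin{equation}\label{lowerM}
\bQ_x\big[M_{\ell_j^2};\ \varsigma>\ell_j^2\big]\ge c_\kappa\bar wF\ge c_\kappa\big(\xi_j^+F-C\bar\Lambda e_j\big).
\end{equation}

\medskip\noindent\emph{Step 3: averaging over scales.} Choose the $\ell_j$ inductively so that the requirements of Step 2
hold and $e_j\le2^{-j}\sqrt{V(\ell_j)}$. This is possible because $V(\ell)\to\infty$ and $\omega(\ell)=o(\sqrt{V(\ell)})$.
Let $\Xi_j=\xi_j/\sqrt{\operatorname{Var}\xi_j}$. By \eqref{balance}--\eqref{lowerM},
\[
\int\Xi_j^+F\dd\cM\le C_\kappa\big(2^{-j}+\Delta_j^{1/4}\big).
\]
The $\Delta_j$ are nonnegative and their sum is at most $T$, so $\sum_{j\le n}\Delta_j^{1/4}\le Cn^{3/4}$. For each $t$, the
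average $n^{-1}\sum_{j\le n}\Xi_j^+$ is within $n^{-1/2}$ of $(2\pi)^{-1/2}$ in $L^2(\Omega)$. As $0\le F\le1$, averaging
over $j$ gives $\int F\dd\cM\le C_\kappa n^{-1/4}$. Therefore
\[
\int\pi(s_0)\dd\cM\le C_3T\kappa+C_\kappa n^{-1/4}\qquad\text{for all }x\le\ell_n\text{ and all }\eps.
\]
Let $\eps\to0$, then $n\to\infty$, and then $\kappa\to0$.
\end{proof}

\subsection{Freezing}

\begin{proof}[Proof of Theorem \ref{freeze}(b)]
Fix $\delta=T/n\le\delta_*$ and put $t_j=j\delta$. For $0\le j<n$, start a centred system at time $t_j$, driven by the same
noises as $(v,p)$. Write $\tilde v_j$ for its profiles. Write $\tilde p_j$ and $\vartheta_j$ for its interface and for the
time in Proposition \ref{centred}, both with time measured from $t_j$. Define
\[
\tilde p(t)=\sum_{j<n}\tilde p_j\big((t-t_j)^+\wedge\delta\wedge\vartheta_j\big).
\]
The summands depend on the noise in disjoint time intervals. They are therefore independent, and each is symmetric in law.
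By Burkholder's inequality and Proposition \ref{centred},
\[
\|\tilde p(t)-\tilde p(s)\|_{200}\le C(\delta\wedge|t-s|)^{3/20}|t-s|^{1/2}\le C\delta^{1/40}|t-s|^{5/8}.
\]
Kolmogorov's criterion gives
\begin{equation}\label{small}
\E\,[\tilde p]_{3/5,[0,T]}\le C\delta^{1/40}.
\end{equation}

The event $\Omega_\delta=\{\vartheta_j>\delta\text{ for all }j<n\}$ has probability at least $1-C\delta$. We work on this
event, and put $b=p'-\tilde p'$. On $J_j=[t_j,t_{j+1}]\cap[0,\tau_\eps]$ we have
\[
L_p(v^1-\tilde v^1_j)=f_1-\partial_x(b\,\tilde v_j^1)+\eta^1-\tilde\eta^1_j,\qquad v^1(t_j)\ge0=\tilde v^1_j(t_j),
\]
and similarly for the second phase. By \eqref{heps}, Theorem \ref{stability} and Proposition \ref{linear}(ii),
\begin{equation}\label{block}
\|b\|_{L^3(J_j)}\le C\delta^{1/2}+C\delta^{1/6}\|b\|_{L^3(J_j)}+C\|\Theta_j\|_{L^3(J_j)}.
\end{equation}
Here, with $Y^i$ and $\varsigma^i_t$ defined from the $i$th phase,
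\[
\Theta_j(t)=\sum_{i=1}^2\int\frac1x\,\bE_x\big[v^i(t_j,Y^i_{t-t_j});\ \varsigma_t^i>t-t_j\big]\,\mu_\eps(\mathrm{d}x).
\]

Put $s=t-t_j$. By Proposition \ref{apriori}, \eqref{doob}, \eqref{bessel} and H\"older's inequality, the integrand is at most
\[
C(1+H_T)\,\bQ_x\big[\cE^*X_s^{-3/5};\ \varsigma_t^i>s\big]\le C(1+H_T)\,s^{-3/10}\,\bQ_x(\varsigma^i_t>s)^{1/3}.
\]
So, for any $s_0\in(0,\delta)$,
\[
\E\,\frac{\|\Theta_j\|_{L^3(J_j)}^3}{(1+H_T)^3}\le Cs_0^{1/10}
+Cs_0^{-9/10}\sum_{i=1}^2\ \sup_{x\le\eps}\ \E\int_{s_0}^T\one_{\{t\le\tau_\eps\}}\bQ_x(\varsigma^i_t>s_0)\dd t.
\]
Since $H_T$ is bounded in probability, Proposition \ref{screen} shows that $\|\Theta_j\|_{L^3(J_j)}\to0$ in probability as
$\eps\to0$.

For small $\delta$, the middle term on the right of \eqref{block} can be absorbed. We take cubes and sum over $j$. On
$\Omega_\delta$, this gives $\|b\|_{L^3(0,\tau_\eps)}\le C\delta^{1/6}+o(1)$, where $o(1)$ tends to zero in probability as
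$\eps\to0$ with $\delta$ fixed. By H\"older's inequality,
\[
[p]_{3/5,[0,\tau_\eps]}\le[\tilde p]_{3/5,[0,T]}+C\|b\|_{L^3(0,\tau_\eps)}\qquad\text{on }\Omega_\delta.
\]
Let $\kappa\in(0,1)$. For all sufficiently small $\delta$, \eqref{small} now yields
\[
\limsup_{\eps\to0}\ \PP\big([p_\eps]_{3/5,[0,\tau_\eps]}>\kappa\big)\le C\delta+C\kappa^{-1}\delta^{1/40}.
\]
The left side does not depend on $\delta$, so it is zero. On $\{\tau_\eps<T\}$ the seminorm equals $1$, and hence
$\PP(\tau_\eps<T)\to0$. Thus $[p_\eps]_{3/5,[0,T]}\to0$ in probability, as required.
\end{proof}

\end{document}
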